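\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\bdt}{\mathbf{t}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Sato--Zhou Type Formula\\ for Drinfeld--Sokolov Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simple Lie algebra $\g$ with a faithful representation $\pi$, Cafasso, du Crest de Villeneuve and Yang expressed tau functions of the Drinfeld--Sokolov hierarchy through Schur polynomials of $(\g,\pi)$-type and Pl\"ucker coordinates. Their proof rests on a theorem of Cafasso and Wu about limits of block Toeplitz determinants. We give a direct algebraic proof. Gaussian elimination sums the series to a determinant that is finite at each order in the times. Differentiating its logarithm twice gives the two-point functions by which tau functions are defined. No limit theorem for Toeplitz determinants, contour integral or central extension is needed.
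\end{abstract}

\section{Introduction}

The Drinfeld--Sokolov (DS) hierarchy of a simple Lie algebra $\g$ is a system of commuting evolution equations~\cite{DS}, which for $\g=\mathrm{sl}_2(\CC)$ is the Korteweg--de Vries (KdV) hierarchy. Each of its solutions has a tau function~\cite{BDY,HM,Wu}. In type $A$, Sato's theory~\cite{Sato} expands tau functions in Schur polynomials, and the coefficients are determinants of affine coordinates~\cite{BaY,EH,Zhou}. Cafasso, du Crest de Villeneuve and Yang~\cite{CDY} extended this description to every $\g$ and named it the Sato--Zhou type formula. The purpose of this note is to prove their formula directly from the definition of the hierarchy.

The proof in~\cite{CDY} is a reduction, by the Cauchy--Binet formula, to a theorem of Cafasso and Wu~\cite{CW1,CW2}, and the difficulty lies in that theorem. It uses the Szeg\H{o}--Widom limit theorem, which for formal series is obtained from the Borodin--Okounkov formula. It then uses Widom's variational formula to reach the tau function of a Riemann--Hilbert problem, and compares this with the tau function defined in~\cite{Wu} through the affine Kac--Moody algebra. The most economical treatment that we know is that of Cafasso, Gavrylenko and Lisovyy~\cite[Section~2]{CGL}. For analytic loops, they expand a Fredholm determinant in minors and give a short proof of Widom's variational formula. They relate this to Sato's formal series by the limit theorem. The outcome is a contour integral for the \emph{first} logarithmic derivatives, which has then to be matched with the hierarchy.

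Our starting point is that the definition of a tau function involves only \emph{second} logarithmic derivatives, and that these are easier to compute than the first ones. The factors that normalize the infinite determinant disappear after two differentiations. What remains is the trace of $T(R_kR_\ell)-T(R_k)T(R_\ell)$, where $T$ denotes the Toeplitz operator and the $R_\ell$ are the resolvents of the Lax operator. Written out, this trace is the two-point function of the hierarchy, up to the normalization of the invariant form.

We now set up the statement, keeping the notation of~\cite{CDY}. Let $\g$ have rank $n$, Coxeter number $h$, exponents $m_1,\dots,m_n$, Weyl generators $E_i$, $F_i$, $H_i$ and highest root $\theta$. Let $(\cdot|\cdot)$ be the invariant form with $(\theta|\theta)=2$. The principal gradation of $L(\g)=\g[\lambda,\lambda^{-1}]$ is given by $\deg E_i=-\deg F_i=1$ and $\deg\lambda=h$. The degrees occurring in $\g$ lie between $1-h$ and $h-1$. Fix a root vector $E_{-\theta}$, which has degree $1-h$, and put
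\[
\Lambda=E_1+\dots+E_n+\lambda E_{-\theta}.
\]
By results of Kostant and Kac~\cite{Kac,Kostant}, on which the definition of the hierarchy is based,
\begin{equation}\label{split}
L(\g)=\Ker\ad_\Lambda\oplus\Img\ad_\Lambda,\qquad \Ker\ad_\Lambda\ \text{is abelian}.
\end{equation}
The kernel has a basis $\Lambda_\ell$, $\ell\in E=\bigsqcup_a(m_a+h\ZZ)$, with $\deg\Lambda_\ell=\ell$ and
\[
\Lambda_1=\Lambda,\qquad \Lambda_{m_a+kh}=\lambda^k\Lambda_{m_a},\qquad (\Lambda_{m_a}|\Lambda_{m_b})=h\lambda\,\delta_{a+b,n+1}.
\]
The times $\bdt=(t_\ell)$ are indexed by the set $E_+$ of positive elements of $E$.

Let $\pi\colon\g\to\mathrm{gl}(m,\CC)$ be a faithful representation, and define $\kappa$ by $(a|b)=\kappa\Tr(\pi(a)\pi(b))$. The basis of $\CC^m$ is chosen so that the $\pi(E_i)$ are strictly lower triangular, which is always possible. We usually omit $\pi$ from the notation.

\medskip\noindent
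\textbf{Notations.} a) The Laurent matrix $\LL(M)$ of a matrix series $M=\sum_k M_k\lambda^k$ has the entries
\[
\LL(M)_{mI+a-1,\,mJ+b-1}=(M_{I-J})_{ab},\qquad I,J\in\ZZ,\quad 1\le a,b\le m.
\]

b) $\YY$ is the set of partitions. A partition $\nu$ has length $\ell(\nu)$, conjugate $\nu'$ and Frobenius coordinates $(k_1,\dots,k_d\,|\,l_1,\dots,l_d)$. Here $d=d(\nu)$ is the number of diagonal boxes, $k_i=\nu_i-i$ and $l_i=\nu'_i-i$.

\begin{Definition}[\cite{CDY}]\label{defminors}
Let $\xi=\sum_{\ell\in E_+}t_\ell\Lambda_\ell$ and $X\in\lambda^{-1}\g[[\lambda^{-1}]]$, and put $s=\LL(e^\xi)$, $r=\LL(e^X)$. The Schur polynomials of $(\g,\pi)$-type and the Pl\"ucker coordinates are the minors
\[
s_\nu=\det(s_{i-1,\,j-\nu_j-1})_{i,j=1}^{\ell(\nu)},\qquad
r_{X,\nu}=\det(r_{i-\nu_i-1,\,j-1})_{i,j=1}^{\ell(\nu)}.
\]
Empty determinants are equal to $1$.
\end{Definition}

\begin{Definition}\label{defhooks}
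Define $m\times m$ matrices $D_{IJ}$ and $Z_{IJ}$ by
\begin{align}
\frac{1-e^{-\xi(\lambda)}e^{\xi(\mu)}}{\lambda-\mu}&=\sum_{I,J\ge0}D_{IJ}\,\lambda^I\mu^J,\label{genD}\\
\frac{1-e^{X(\lambda)}e^{-X(\mu)}}{\lambda-\mu}&=\sum_{I,J\ge0}Z_{IJ}\,\lambda^{-I-1}\mu^{-J-1},\label{genZ}
\end{align}
and set
\begin{alignat*}{3}
s_{(k|l)}&=(-1)^l(D_{IJ})_{ab}&\qquad&\text{for}\quad k=mJ+m-b,&\quad l&=mI+a-1,\\
r_{X,(k|l)}&=(Z_{IJ})_{ab}&&\text{for}\quad k=mI+m-a,& l&=mJ+b-1.
\end{alignat*}
\end{Definition}

\begin{Theorem}[{\cite[Theorem~1.7]{CDY}}]\label{main}
For every $X\in\lambda^{-1}\g[[\lambda^{-1}]]$, the expression
\begin{equation}\label{SZ}
\tau=\biggl(\sum_{\nu\in\YY}r_{X,\nu}\,s_\nu\biggr)^{\kappa}
\end{equation}
is a well-defined formal power series in $\bdt$ and a tau function of the DS hierarchy of $\g$-type. Furthermore,
\begin{equation}\label{Giambelli}
s_\nu=\det\bigl(s_{(k_i|l_j)}\bigr)_{i,j=1}^{d(\nu)},\qquad
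r_{X,\nu}=(-1)^{l_1+\dots+l_{d(\nu)}}\det\bigl(r_{X,(k_i|l_j)}\bigr)_{i,j=1}^{d(\nu)}.
\end{equation}
\end{Theorem}

\begin{Remark}\label{conventions}
In~\cite{CDY} the representation is also assumed irreducible, which we do not need. Our conventions differ from the printed ones in three places. None of them weakens the result, as Section~\ref{s4} explains.
\begin{itemize}
\item[i)] Formula~\eqref{genD} and the rule for $s_{(k|l)}$ correct a misprint in~\cite[Definition~1.5]{CDY}.
\item[ii)] The triangular basis is implicit in~\cite{CDY}; see Remark~1.3 there. In an arbitrary basis the statement is false unless the size of the minors is adjusted.
\item[iii)] We orient the flows as in~\cite{BDY}. The theorem holds for both orientations.
\end{itemize}
\end{Remark}

\begin{Remark}
The ingredients of the proof have the following origins. Giambelli formulas for minors of unitriangular matrices are due to Macdonald~\cite{Macdonald}, and their derivation by elimination is used in~\cite{BaY,CDY,EH}. The determinant~\eqref{det} is that of Segal and Wilson~\cite{SW}, and its expansion in minors appears in~\cite{CGL}. Solutions are produced by the classical dressing method~\cite{HM,Wilson}. Differentiating the logarithm of an operator determinant twice is a device used by Basor and Ehrhardt~\cite[Propositions~2.3 and~2.4]{BE} to evaluate Szeg\H{o}-type constants of scalar symbols. A formula for second derivatives like the one we reach was proved by Terng and Uhlenbeck~\cite[Section~4]{TU} for Wilson's tau function, which is defined by a central extension. Our contribution is to apply the device of~\cite{BE} to the matrix symbol $e^\xi e^X$, where it leads straight from the series~\eqref{SZ} to the definition of the tau function.
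\end{Remark}

\noindent
\textbf{Organization of the paper.} Section~\ref{s2} recalls the definitions of the hierarchy and of its tau functions. Section~\ref{s3} contains the whole proof. Section~\ref{s4}, on which the proof does not depend, gives an example and justifies Remark~\ref{conventions}.

\section{Review of the DS hierarchy and its tau functions}\label{s2}

We follow~\cite[Sections~1.1, 1.2 and~2.1]{BDY}, which is the setting adopted in~\cite{CDY}. Let $\fb=\g^{\le0}$, and consider $\cL=\p_x+\Lambda+q$ with $q$ taking values in $\fb$. By~\cite{DS} there is a unique $U\in\g((\lambda^{-1}))$, with components of negative degree lying in $\Img\ad_\Lambda$, such that
\begin{equation}\label{UH}
e^{-\ad_U}\cL=\p_x+\Lambda+H,\qquad H\in\Ker\ad_\Lambda .
\end{equation}
The coefficients of $U$ and $H$ are differential polynomials in $q$. The \emph{resolvents} of $\cL$ are
\[
R_\ell=e^{\ad_U}\Lambda_\ell=\sum_p R_{\ell,p}\lambda^p,\qquad \ell\in E_+ .
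\]
Write $\p_\ell=\p/\p t_\ell$, and let $(\cdot)_+$ denote the polynomial part in $\lambda$. The pre-DS hierarchy is
\begin{equation}\label{flows}
\p_\ell\cL=\bigl[(R_\ell)_+,\cL\bigr],\qquad \ell\in E_+ .
\end{equation}
The DS hierarchy is its reduction modulo the gauge transformations $\cL\mapsto e^{\ad_N}\cL$, where $N$ takes values in $\g^{<0}$. Thus every solution of~\eqref{flows} determines a solution of the DS hierarchy. As usual, we identify $x$ with $-t_1$.

The two-point functions $\Omega_{k,\ell}$ are defined by
\[
\sum_{i,j\ge0}\frac{\Omega_{m_a+ih,\,m_b+jh}}{\lambda^{i+1}\mu^{j+1}}
=\frac{\bigl(R_{m_a}(\lambda)\,\big|\,R_{m_b}(\mu)\bigr)-\delta_{a+b,n+1}(m_a\lambda+m_b\mu)}{(\lambda-\mu)^2}.
\]
Expand $(\lambda-\mu)^{-2}=\sum_{p\ge1}p\,\mu^{p-1}\lambda^{-p-1}$. The term with $\delta_{a+b,n+1}$ gives no negative powers of $\mu$, and $R_{m_a+ih}=\lambda^iR_{m_a}$. So the definition reads
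\begin{equation}\label{Omega}
\Omega_{k,\ell}=\sum_{p\ge1}p\,(R_{k,p}\,|\,R_{\ell,-p}).
\end{equation}
These functions are gauge invariant.

\begin{Definition}\label{deftau}
A series $\tau(\bdt)$ is a tau function of the DS hierarchy of $\g$-type if, for some solution of~\eqref{flows}, one has $\p_k\p_\ell\log\tau=\Omega_{k,\ell}$ for all $k,\ell\in E_+$.
\end{Definition}

\section{Proof of Theorem~\ref{main}}\label{s3}

We work with formal power series in $\bdt$, giving $t_\ell$ the weight $\ell$. A \emph{loop} is such a series with coefficients in $\mathrm{gl}(m,\CC)((\lambda^{-1}))$. For a loop $P$, the matrix $\LL(P)$ represents multiplication by $P$ on
\[
\cH_-\oplus\cH_+,\qquad \cH_-=\lambda^{-1}\CC^m[[\lambda^{-1}]],\qquad \cH_+=\CC^m[\lambda].
\]
Denote its four blocks by $P_{\pm\pm}$, so that $P_{+-}$ has rows $\ge0$ and columns $<0$. The Toeplitz operator $T(P)=P_{++}$ satisfies
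\begin{equation}\label{Toeplitz}
T(PQ)-T(P)T(Q)=P_{+-}Q_{-+}.
\end{equation}
The right-hand side vanishes if $P$ has no positive powers of $\lambda$, or if $Q$ has no negative ones.

Call $K\in\operatorname{End}(\cH_+)[[\bdt]]$ \emph{finite} if each of its coefficients has finite rank, that is, finitely many non-zero rows. The finite series form a two-sided ideal. On it the trace is defined coefficientwise and is invariant under conjugation. Suppose that $K$ is finite and vanishes at $\bdt=0$. Up to any given weight, $\det(1+K)$ is then the determinant of any sufficiently large upper left corner. Hence the expansion in principal minors and Jacobi's formula
\[
\p_k\log\det(1+K)=\Tr\bigl(\p_kK\,(1+K)^{-1}\bigr)
\]
hold as they do for finite matrices.

\subsection{Summing the series}\label{step1}

For $\ell>0$, the element $\Lambda_\ell$ is polynomial in $\lambda$ with constant term in $\g^{>0}$. So $s$ is lower unitriangular, while $r$ is clearly upper unitriangular. Put
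\[
A=s_{++}^{-1}\,s_{+-}=T(e^{-\xi})\,s_{+-},\qquad B=r_{-+}\,r_{++}^{-1}=r_{-+}\,T(e^{-X}).
\]
The blocks $(I,-J-1)$ of $s$ and $(-I-1,J)$ of $r$ have the generating series
\begin{align*}
\sum_{I,J\ge0}(e^\xi)_{I+J+1}\,\lambda^I\mu^J&=\frac{e^{\xi(\lambda)}-e^{\xi(\mu)}}{\lambda-\mu},\\
\sum_{I,J\ge0}(e^X)_{-I-J-1}\,\lambda^{-I-1}\mu^{-J-1}&=\frac{e^{X(\mu)}-e^{X(\lambda)}}{\lambda-\mu}.
\end{align*}
Passing to $A$ multiplies the first series by $e^{-\xi(\lambda)}$ on the left. Passing to $B$ multiplies the second by $e^{-X(\mu)}$ on the right. The results are~\eqref{genD} and~\eqref{genZ}, so
\[
A_{l,-k-1}=(-1)^l s_{(k|l)},\qquad B_{-k-1,l}=r_{X,(k|l)}.
\]

Let $N=\ell(\nu)$. The first $N$ rows of $(s_{+-}\ \ s_{++})=s_{++}\,(A\ \ 1)$ differ from those of $(A\ \ 1)$ by unitriangular row operations. So $s_\nu$ is the minor of $(A\ \ 1)$ with rows $0,\dots,N-1$ and columns $j-\nu_j-1$, $1\le j\le N$. For $j\le d$ these columns are $-k_j-1$. For $j>d$ they run in increasing order through $\{0,\dots,N-1\}\setminus\{l_1,\dots,l_d\}$. Indeed, they are $N-d$ numbers between $0$ and $N-1$, and
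\[
l_i-(j-\nu_j-1)=(\nu_j-i)+(\nu'_i-j)+1
\]
is positive if the box $(j,i)$ lies in $\nu$ and negative otherwise.

Move the rows $l_d,\dots,l_1$ to the top, one after another. This takes $l_1+\dots+l_d$ transpositions and leaves a block triangular matrix with diagonal blocks $(A_{l_i,-k_j-1})$ and $1$. The transposed argument applies to $r$. Therefore
\[
s_\nu=(-1)^{l_1+\dots+l_d}\det(A_{l_i,-k_j-1}),\qquad
r_{X,\nu}=(-1)^{l_1+\dots+l_d}\det(B_{-k_i-1,l_j}),
\]
which is~\eqref{Giambelli}.

Up to any given weight, $e^{\pm\xi}$ are polynomial in $\lambda$, so $A$ has finitely many non-zero entries. Also $A=0$ at $\bdt=0$. Partitions correspond bijectively to pairs $\{k_i\}$, $\{l_i\}$ of finite subsets of $\ZZ_{\ge0}$ of equal size. Expanding in principal minors and applying the Cauchy--Binet formula to each, we get
\begin{equation}\label{det}
\Delta:=\det(1+AB)=\sum_{\nu\in\YY}r_{X,\nu}\,s_\nu .
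\end{equation}
The sum is finite in each weight and has constant term $1$, so $\tau=\Delta^\kappa$ is well defined.

\subsection{The solution attached to $X$}\label{step2}

Let $\gamma=e^\xi e^X$, so that $\p_\ell\gamma=\Lambda_\ell\gamma$. We have $\gamma=e^Xe^\eta$, where $\eta=e^{-\ad_X}\xi$ vanishes at $\bdt=0$. The Baker--Campbell--Hausdorff (BCH) formula turns $e^\eta=e^{u}e^{v}$ into
\[
u+v=\eta-\tfrac12[u,v]-\cdots .
\]
Weight by weight, this determines series $u$ and $v$ that vanish at $\bdt=0$ and have coefficients in $\lambda^{-1}\g[[\lambda^{-1}]]$ and $\g[\lambda]$, respectively. Thus
\[
\gamma=\gamma_-\gamma_+,\qquad \gamma_-=e^Xe^u=e^Y,\qquad \gamma_+=e^v,
\]
where $Y=Y_{-1}\lambda^{-1}+Y_{-2}\lambda^{-2}+\cdots$ is $\g$-valued, again by BCH.

Put $S_\ell=\gamma_-^{-1}\Lambda_\ell\gamma_-$. Differentiating the factorization gives
\[
S_\ell=\gamma_-^{-1}\p_\ell\gamma_-+\p_\ell\gamma_+\,\gamma_+^{-1},\qquad\text{whence}\qquad \p_\ell\gamma_+\,\gamma_+^{-1}=(S_\ell)_+ .
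\]
Since $\p_x=-\p_1$, we have $\gamma\circ\p_x\circ\gamma^{-1}=\p_x+\Lambda$. So we may define
\[
\cL:=\gamma_+\circ\p_x\circ\gamma_+^{-1}=\gamma_-^{-1}\circ(\p_x+\Lambda)\circ\gamma_- .
\]
The first expression shows that
\[
\p_\ell\cL=\bigl[(S_\ell)_+,\cL\bigr],\qquad \cL=\p_x+(S_1)_+=\p_x+\Lambda+[E_{-\theta},Y_{-1}],
\]
and $q=[E_{-\theta},Y_{-1}]$ lies in $\fb$ for reasons of degree.

The second expression shows that the $S_\ell$ are the resolvents of $\cL$. To see this, take $U$ from~\eqref{UH}. Both $Y$ and $U$ have negative degree, so $e^Ye^U=e^W$ with $W=\sum_{j\ge1}W^{[-j]}$, where $W^{[-j]}$ is $\g$-valued of degree $-j$. Equation~\eqref{UH} becomes
\[
e^{-\ad_W}(\p_x+\Lambda)=\p_x+\Lambda+H.
\]
Let $j\ge1$, put $W^{[0]}=0$, and assume that $W^{[-i]}\in\Ker\ad_\Lambda$ for all $i<j$. In degree $1-j$, the terms at least quadratic in $W$ involve only these components. They vanish because the kernel is abelian. What is left is
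\[
[\Lambda,W^{[-j]}]=H^{[1-j]}-\p_xW^{[1-j]}\in\Ker\ad_\Lambda ,
\]
so $[\Lambda,W^{[-j]}]=0$ by~\eqref{split}. By induction, $W$ lies in the kernel and commutes with every $\Lambda_\ell$. Hence
\begin{equation}\label{res}
R_\ell=e^{-\ad_Y}e^{\ad_W}\Lambda_\ell=\gamma_-^{-1}\Lambda_\ell\gamma_-=S_\ell ,
\end{equation}
and $\cL$ solves~\eqref{flows}.

\subsection{Differentiating twice}\label{step3}

Let $\Gamma=T(\gamma)=s_{++}r_{++}+s_{+-}r_{-+}$. Then $1+AB=T(e^{-\xi})\,\Gamma\,T(e^{-X})$, and so
\[
\p_k(AB)\,(1+AB)^{-1}=T(e^{-\xi})\bigl(\p_k\Gamma\,\Gamma^{-1}-T(\Lambda_k)\bigr)T(e^{-\xi})^{-1}.
\]
The left-hand side is finite, hence so is the middle factor on the right. Jacobi's formula gives
\[
\p_k\log\Delta=\Tr\bigl(\p_k\Gamma\,\Gamma^{-1}-T(\Lambda_k)\bigr).
\]
Since $T(\Lambda_k)$ does not depend on $\bdt$,
\begin{equation}\label{Hessian}
\p_k\p_\ell\log\Delta=\Tr\bigl(\p_k\p_\ell\Gamma\,\Gamma^{-1}-\p_k\Gamma\,\Gamma^{-1}\,\p_\ell\Gamma\,\Gamma^{-1}\bigr).
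\end{equation}
By~\eqref{res}, $\p_k\gamma=\gamma_-R_k\gamma_+$ and $\p_k\p_\ell\gamma=\gamma_-R_kR_\ell\gamma_+$. By~\eqref{Toeplitz}, the operators $T(\gamma_\pm)$ are invertible and
\[
\Gamma=T(\gamma_-)T(\gamma_+),\quad
\p_k\Gamma=T(\gamma_-)T(R_k)T(\gamma_+),\quad
\p_k\p_\ell\Gamma=T(\gamma_-)T(R_kR_\ell)T(\gamma_+).
\]
Substitute these into~\eqref{Hessian}. The factors $T(\gamma_+)$ cancel, and $T(\gamma_-)$ only conjugates the whole expression. Using~\eqref{Toeplitz} once more,
\begin{align*}
\p_k\p_\ell\log\Delta&=\Tr\bigl(T(R_kR_\ell)-T(R_k)T(R_\ell)\bigr)\\
&=\sum_{I\ge0>J}\Tr\bigl(R_{k,I-J}\,R_{\ell,J-I}\bigr)
=\sum_{p\ge1}p\,\Tr\bigl(R_{k,p}\,R_{\ell,-p}\bigr).
\end{align*}
Multiplied by $\kappa$, the last sum is~\eqref{Omega}. Thus $\p_k\p_\ell\log\tau=\Omega_{k,\ell}$, and $\tau$ is a tau function of the solution $\cL$. \qed

\section{An example and the conventions}\label{s4}

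\subsection{The $A_1$ case and the hook polynomials}

Take $\g=\mathrm{sl}_2(\CC)$ and $\Lambda=\left(\begin{smallmatrix}0&\lambda\\1&0\end{smallmatrix}\right)$. Then $\kappa=1$, $\Lambda_\ell=\Lambda^\ell$ for odd $\ell$, and
\[
e^\xi=\begin{pmatrix}1&0\\t_1&1\end{pmatrix}
+\lambda\begin{pmatrix}t_1^2/2&t_1\\t_3+t_1^3/6&t_1^2/2\end{pmatrix}+\cdots .
\]
Definition~\ref{defhooks} gives
\[
\begin{pmatrix}s_{(1|0)}&s_{(0|0)}\\-s_{(1|1)}&-s_{(0|1)}\end{pmatrix}
=D_{00}=\begin{pmatrix}t_1^2/2&t_1\\t_3-t_1^3/3&-t_1^2/2\end{pmatrix},
\]
in agreement with~\cite[Table~1]{CDY}. If $X=\lambda^{-1}C$ with $C^2=0$, then $Z_{00}=C$ and all other $Z_{IJ}$ vanish, so $\tau=1+\Tr(D_{00}C)$. The two off-diagonal matrix units give $1+t_1$ and $1+t_3-t_1^3/3$, the KdV tau functions of~\cite[(4.1)]{CDY}.

In place of~\eqref{genD}, the paper~\cite{CDY} prints
\[
\frac{1-e^{\xi(\lambda)}e^{-\xi(\mu)}}{\lambda-\mu}=\sum_{I,J\ge0}D_{IJ}\lambda^{I+1}\mu^{J+1}.
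\]
This has no solution, because the left-hand side contains the term $-t_1E_{-\theta}$, which is free of $\lambda$ and $\mu$. The intended $s_{(k|l)}$ are nevertheless unambiguous. The case $d(\nu)=1$ of~\eqref{Giambelli} forces $s_{(k|l)}$ to be the polynomial $s_\nu$ of the hook $\nu=(k|l)$, and we have shown that Definition~\ref{defhooks} produces exactly these polynomials.

\subsection{Arbitrary bases}

Exchange the two basis vectors in the example, so that $\pi(E_1)$ becomes upper triangular. Take $X=\lambda^{-1}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ in the new basis. Definition~\ref{defminors} now gives
\[
f:=\sum_\nu r_{X,\nu}s_\nu=1+s_{0,-1}=1+t_3+t_1^3/6 .
\]
This is not a KdV tau function, since it fails the first Hirota equation: $(\mathsf D_1^4-4\mathsf D_1\mathsf D_3)(f,f)=6t_1^2$. So some condition on the basis is necessary.

Theorem~\ref{main} does hold in every basis if the minors in Definition~\ref{defminors} are taken of size $N\ge\ell(\nu)$ with $m\mid N$, the partition being padded with zeros. Indeed, we used triangularity only to know that the first $N$ rows of $s_{++}$ vanish outside the first $N$ columns and form there a matrix of determinant $1$. For $m\mid N$ this is always true, because $s_{++}$ is block lower triangular with unipotent diagonal blocks.

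\subsection{The orientation of the flows}

The sign in~\eqref{flows} is the one compatible with the identification $x=-t_1$ made in both~\cite{BDY} and~\cite{CDY}. Equation~(2.1) of~\cite{CDY} has the opposite sign, which amounts to $\bdt\mapsto-\bdt$. To cover that reading, it suffices to find an automorphism $\phi$ of $\g$ that preserves $\g^{>0}$ and sends each $\Lambda_\ell$ to $-\Lambda_\ell$. Then $\tau(-\bdt)$ is the series~\eqref{SZ} attached to $\pi\circ\phi$ and $\phi^{-1}(X)$, so Theorem~\ref{main} applies to it too.

Compose the Chevalley involution $\omega$ with an inner automorphism so that the result $\phi$ preserves the Cartan subalgebra and $\psi=-\phi$ permutes the $E_i$. The map $\psi$ is orthogonal. It preserves every invariant polynomial, because $-\omega$ is the identity on the Cartan subalgebra. Also $\psi(\Lambda(\lambda))=\Lambda(c\lambda)$ for a constant $c$. By~\cite{Kostant}, $\Lambda(\lambda)$ is regular semisimple for $\lambda\neq0$, and some invariant polynomial takes the value $\lambda$ on it. Hence $c=1$. It follows that $\psi$ fixes the gradients of the invariant polynomials at $\Lambda$. At a regular semisimple element these gradients span the centralizer, so $\psi(\Lambda_\ell)=\Lambda_\ell$, as required.

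\end{document}
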